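\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf An integral test in Chung's law for $\al$-time Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent{\it Let $Z$ be a Brownian motion evaluated at an independent symmetric $\al$-stable process. For every $0<\al\le2$ we characterize the lower functions of $\sup_{s\le t}|Z_s|$ by an integral test. When $\al>2/3$ the test is explicit: for nondecreasing $h\ge1$,
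$$\sup_{s\le t}|Z_s|\le t^{1/2\al}h(t)^{-(1+\al)/2\al}\ \text{ i.o.\ a.s.}\iff\int^\infty h(t)^{5/2}e^{-C_\al h(t)}\frac{dt}{t}=\infty .$$
This form of the test is false for $\al\le2/3$, because the gaps in the range of the stable process add a term to the small deviation exponent. We find the exact order of that term. In particular we determine the small deviation constant, which Aurzada and Lifshits left open, and we prove and sharpen the Chung-type law stated by Nane.}
\end{abstract}

\section{Introduction}

Compositions of independent processes have been studied intensively since Burdzy's work \cite{Bu} on iterated Brownian motion. This paper concerns the $\al$-time Brownian motion of Nane \cite{Na}. Let $X$ be a standard two-sided Brownian motion. Let $Y$ be an independent L\'evy process with $Ee^{i\xi Y_t}=e^{-t|\xi|^\al}$, where $0<\al\le2$. Put
$$Z_t=X(Y_t),\qquad M(t)=\sup_{0\le s\le t}|Z_s| .$$
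Both processes are self-similar of index $1/2\al$. We ask how slowly $M$ can grow.

For Brownian motion, Chung \cite{Ch} answered this question by a law of the iterated logarithm (LIL) and, more precisely, by an integral test. Taylor \cite{Tay} found the LIL for $Y$. Its constant involves $\la_\al$, the principal Dirichlet eigenvalue of $(-\Delta)^{\al/2}$ on $(-1,1)$. The case $\al=2$ of our question was treated by Hu, Pierre-Loti-Viaud and Shi \cite{HPS}, and for the variant $X(|Y_t|)$ by Khoshnevisan and Lewis \cite{KL}. We include that case but claim no novelty for it.

Set $\mu=\pi^2/8$, $\Lambda=2^\al\la_\al$ and
$$C_\al=\min_{x>0}(\mu x+\Lambda x^{-\al})=(1+\al)(\mu/\al)^{\al/(1+\al)}\Lambda^{1/(1+\al)} .$$
For example, $C_1=\pi\sqrt{\la_1}$. The main theorem of \cite{Na} states that
\begin{equation}\label{LIL}
\liminf_{t\to\infty}t^{-1/2\al}(\log\log t)^{(1+\al)/2\al}M(t)=C_\al^{(1+\al)/2\al}\quad\text{a.s.}
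\end{equation}
It is deduced there from the relation $-\log q(L)\sim C_\al L$ for the small deviation probability
$$q(L)=P[M(1)\le L^{-(1+\al)/2\al}]=P[M(L^{1+\al})\le1].$$
Aurzada and Lifshits \cite[\S5]{AL} pointed out that the proof of this relation treats the range of $Y$ as an interval, so that for $\al<2$ it only bounds $q$ from below. They proved $-\log q(L)\asymp L$ and left the existence and the value of the constant open. We know of no later improvement.

Our main result describes the lower functions of $M$ for every $\al$.

\begin{theorem}\label{test}
Let $0<\al\le2$ and let $h:[1,\infty)\to[1,\infty)$ be nondecreasing. Then
$$P\big[M(t)\le t^{1/2\al}h(t)^{-(1+\al)/2\al}\text{ for arbitrarily large }t\big]$$
equals $0$ or $1$ according as $\int_1^\infty h(t)\,q(h(t))\,dt/t$ converges or diverges.
\end{theorem}

Both the proof and the use of this test depend on the following estimate. Let
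$$\Psi(L)=\begin{cases}1,&2/3<\al\le2,\\ \log L,&\al=2/3,\\ L^{(2-3\al)/(2-2\al)},&0<\al<2/3.\end{cases}$$

\begin{theorem}\label{ball}
For $0<\al\le2$ there are constants $c,C\in(0,\infty)$ such that
$$c\,e^{c\Psi(L)}\le\frac{q(L)}{L^{3/2}e^{-C_\al L}}\le C\,e^{C\Psi(L)},\qquad L\ge2 .$$
\end{theorem}

Write $\log_2$ and $\log_3$ for the iterated logarithms, and let
$$H(t)=t^{1/(1+\al)}M(t)^{-2\al/(1+\al)} .$$
Then $P[H(t)\ge L]=q(L)$ for every $t$, and the inequality in Theorem \ref{test} reads $H(t)\ge h(t)$. Also, (\ref{LIL}) says that $\limsup C_\al H(t)/\log_2t=1$.

\begin{corollary}\label{cor}
The law (\ref{LIL}) holds for every $0<\al\le2$. The integral in Theorem \ref{test} can be replaced by
$$\int_1^\infty h(t)^{5/2}e^{-C_\al h(t)}\frac{dt}{t}$$
for all $h$ if and only if $\al>2/3$. For $\al\ge2/3$,
$$\limsup_{t\to\infty}\frac{C_\al H(t)-\log_2t}{\log_3t}$$
is a.s.\ constant. The constant is $7/2$ if $\al>2/3$, and lies in $(7/2,\infty)$ if $\al=2/3$. For $\al<2/3$ there is $b_\al\in(0,\infty)$ such that
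$$\limsup_{t\to\infty}\frac{C_\al H(t)-\log_2t}{(\log_2t)^{(2-3\al)/(2-2\al)}}=b_\al\quad\text{a.s.}$$
\end{corollary}

For $\al\le2/3$ we do not compute these second-order constants, and the test remains expressed through $q$.

Here is an informal reason for the threshold $2/3$. When $M(L^{1+\al})\le1$, the range of $Y$ nearly fills an interval of length of order $L$. For $\al<1$, at distance $d$ from the ends, it leaves gaps of size $d^{-\al/(1-\al)}$. Over such gaps $|X|$ can exceed $1$ by $d^{-\al/(2-2\al)}$. The sum of these allowances over $d\le L$ is bounded exactly when $\al>2/3$.

To prove Theorem \ref{ball} we dominate $X$ by a random cutout set in the sense of Mandelbrot \cite{Ma}; see also \cite{FFS}. This gives a problem of survival among Poisson obstacles. The leading term $C_\al L$ is of the type found by Donsker and Varadhan \cite{DV}, and the use of eigenvalues and coarse graining is standard in that subject \cite{Sz}. The main work here is to control the exponent up to an error $O(\Psi)$, which is bounded for $\al>2/3$. A test phrased through the small deviation function itself was given by Talagrand \cite{Tal} for fractional Brownian motion. As in \cite{HPS,Na}, the divergent case uses a second moment argument. Theorem \ref{ball} is proved in \S2. Theorem \ref{test} and Corollary \ref{cor} are proved in \S3.

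\section{Small deviations of $\al$-time Brownian motion}

Section 2.1 collects estimates for $X$ and $Y$ separately. The two bounds of Theorem \ref{ball} are proved in Sections 2.2 and 2.3. Throughout this section $L$ is large and $T=L^{1+\al}$. Positive constants $c,C$ may change from line to line, and depend only on $\al$ unless we say otherwise. We write $\|\cdot\|$ for the $L^2$ norm and $|V|$ for the Lebesgue measure of $V$.

\subsection{Preliminaries}

Let $g_s(x,y)$ be the Brownian transition density. Let $G_s$ be the operator on $L^2[-1,1]$ with this kernel, and let $k(s)$ be its norm. For a finite set $F\ni0$ with consecutive spacings $s_1,\dots,s_m$, put
$$\bar P(F)=\int_{-1}^1P[\,|z+X|\le1\text{ on }F\,]\,dz=\langle1,G_{s_1}\cdots G_{s_m}1\rangle .$$

\begin{lemma}\label{BM}
{\rm(a)} $cP[\,|X|\le1\text{ on }F\,]\le\bar P(F)\le2P[\,|X|\le1\text{ on }F\,]$.

{\rm(b)} $\prod_i\exp\big(-\mu s_i+c\min(s_i,s_i^{3/2})\big)\le\bar P(F)\le2\prod_ik(s_i)$.

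{\rm(c)} The function $\log k$ is convex, $k(s)\asymp s^{-1/2}$ for $s\ge1$, and
$$e^{-\mu s}\le k(s)\le\exp\big(-\mu s/(1+2\sqrt s)^2\big),\qquad s>0.$$
\end{lemma}

\begin{proof}
(a) The upper bound is Anderson's inequality \cite{An}. Let $\mathcal A$ be the set of paths bounded in modulus by $1$ on $F$ and by $1/2$ on $[-1,1]$. Closed symmetric convex sets are positively correlated under a centered Gaussian measure \cite{Ro}. Hence $P[X\in\mathcal A]\ge cP[\,|X|\le1\text{ on }F\,]$. For $|z|\le1/2$ let $f_z(x)=z\min(|x|,1)$. The Cameron--Martin formula and symmetry give $P[X+f_z\in\mathcal A]\ge e^{-z^2}P[X\in\mathcal A]$. Finally, $X+f_z\in\mathcal A$ implies $|z+X|\le1$ on $F$.

(b) The upper bound is clear. Let $g_s^0$ be the transition density killed outside $(-1,1)$, and let $\psi_0(x)=\cos(\pi x/2)$. Then
$$e^{\mu\sum s_i}\,\psi_0(x_0)\prod_ig^0_{s_i}(x_{i-1},x_i)\,\psi_0(x_m)$$
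is a probability density. Its consecutive pairs have densities $e^{\mu s}\psi_0(x)g_s^0(x,y)\psi_0(y)$ with $s=s_i$. Let $\chi(s)$ be the mean of $\log(g_s/g^0_s)$ under this pair density. Since $\psi_0\le1$, Jensen's inequality gives $\log\bar P(F)\ge\sum_i(\chi(s_i)-\mu s_i)$.

By the reflection principle,
$$\log(g_s/g_s^0)\ge1-g_s^0/g_s\ge e^{-2(1-x)(1-y)/s}.$$
For $s\le1$, the square $[1-\sqrt s,1-\sqrt s/2]^2$ has mass at least $cs^{3/2}$ by Brownian scaling. So $\chi(s)\ge cs^{3/2}$. For $s\ge1$ we have $\chi(s)\ge e^{-8}$, and also $g_s/g_s^0\ge cs^{-1/2}e^{\mu s}$. So $\chi(s)\ge cs$.

(c) Each $\langle f,G_sf\rangle$ is log-convex in $s$ by Plancherel's formula, hence so is $k$. For $s\ge1$ the kernel is comparable to $s^{-1/2}$. The lower bound follows from $g_s\ge g^0_s$.

For the upper bound let $f(x)=\cos\omega x$, with $\omega=\pi/(2+4\sqrt s)$. For $y\ge0$,
$$f(1+y)=\sin\big(\omega(2\sqrt s-y)\big)\ge\omega(4\sqrt s/\pi-y).$$
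For $x\le1$, the mean of $x+X(s)-1$ given that it is positive is at most $\sqrt{2s/\pi}<4\sqrt s/\pi$. By symmetry, $\int_{|y|>1}g_s(x,y)f(y)\,dy\ge0$ for $|x|\le1$. Thus $G_sf\le e^{-\omega^2s/2}f$ on $[-1,1]$, where $f>0$, and Schur's test applies.
\end{proof}

Define
$$\bar q(T)=\int_{-1}^1P[\,|z+Z_t|\le1\text{ for all }t\le T\,]\,dz .$$
With $F_j=\{Y_t:t\in2^{-j}\mathbb Z\cap[0,T]\}$, right continuity and part (a) give
\begin{equation}\label{qbar}
\bar q(T)=\lim_{j\to\infty}E\bar P(F_j)\asymp q(L).
\end{equation}

In the rest of this subsection $\al<2$. The density $p_t$ of $Y_t$ is positive, even, and decreasing on $(0,\infty)$. As $t\to0$, $p_t(x)/t$ tends to the L\'evy density $\nu(x)=c|x|^{-1-\al}$. By \cite[Chapter VIII, Propositions 2 and 4],
\begin{equation}\label{sup}
P[\sup_{s\le t}|Y_s|\ge x]\le Ctx^{-\al},\qquad P[\sup_{s\le t}Y_s<x]\le Cx^{\al/2}t^{-1/2}.
\end{equation}
The Dirichlet form of $Y$, whose semigroup we denote by $P_t$, is
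$$\cE(f)=\frac12\iint(f(x)-f(y))^2\nu(x-y)\,dx\,dy=\lim_{t\to0}\frac{\|f\|^2-\langle f,P_tf\rangle}{t}.$$
For an interval $Q$, let $\cE_Q$ be the same integral over $Q\times Q$, and let $f_Q$ be the mean of $f$ on $Q$. Put
$$\beta=\min(\al,3/4),\qquad\sigma=\beta/(1-\beta).$$
The fractional Sobolev inequality \cite[Theorem 6.7]{DPV} and scaling give
\begin{equation}\label{sob}
\Big(\frac1{|Q|}\int_Q|f-f_Q|^{2/(1-\beta)}\Big)^{1-\beta}\le C|Q|^{\al-1}\cE_Q(f).
\end{equation}

Let $V$ be a finite union of bounded open intervals with disjoint closures, and let $\tau_V$ be the exit time of $Y$ from $V$. The killed semigroup $P_t^V$ is compact. Its form is $\cE$ restricted to functions vanishing a.e.\ off $V$. For such functions,
\begin{equation}\label{hardy}
\cE(f)\ge\int f^2\kappa_V,\qquad\text{where }\kappa_V(x)=\int_{V^c}\nu(x-y)\,dy .
\end{equation}
The lowest eigenvalue $\la(V)$ is simple. It has a nonnegative eigenfunction $v$, the ground state. For $V=(0,n)$ the eigenvalue is $\Lambda n^{-\al}$. By \cite[Theorem 1.1]{CKS}, the ground state $\varphi_n$ with $\|\varphi_n\|^2=n^{1+\al}$ satisfies
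$$\varphi_n(u)\asymp d(u)^{\al/2},\qquad d(u)=\min(u,n-u).$$

For bounded Lipschitz $\zeta$, testing the eigenvalue equation against $\zeta^2v$ gives the ground state identity (compare \cite{FLS})
\begin{equation}\label{gs}
\cE(\zeta v)-\la(V)\|\zeta v\|^2=I(\zeta):=\frac12\iint(\zeta(x)-\zeta(y))^2v(x)v(y)\nu(x-y)\,dx\,dy .
\end{equation}
Note that $I(1-\zeta)=I(\zeta)$. To estimate $I$ we use the elementary bound
\begin{equation}\label{ker}
\int\min(1,z^2/D^2)\,(b+|z|)^{\al/2}\nu(z)\,dz\le C(b+D)^{\al/2}D^{-\al},\qquad b,D>0.
\end{equation}
Fix a smooth $\zeta_1:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. Let $\zeta_D(x)=\zeta_1(x/D)$. Set $A=2C_\al+1$.

\begin{lemma}\label{basic}
{\rm(a)} If $V\subset(a,b)$ and $\la(V)\le AL^{-\al}$, then on $(a,b)$
$$v(x)\le CT^{-1/2}\|v\|\min(x-a,b-x)^{\al/2}.$$

{\rm(b)} For each $D>0$, some open interval $Q$ of length $D$ satisfies $\la(V\cap Q)\le\la(V)+CD^{-\al}$.
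\end{lemma}

\begin{proof}
(a) With $t=L^\al/2$ we have
$$v(x)\le e^AP_{2t}^{(a,b)}v(x)\le e^A\|p_t\|\,\|v\|\,P_x[\tau_{(a,b)}>t].$$
Now use $\|p_t\|=CL^{-1/2}$ and (\ref{sup}).

(b) Let $\zeta=\zeta_{D/4}(\cdot-y)$. Then $\int I(\zeta)\,dy\le CD^{1-\al}\|v\|^2$ and $\int\|\zeta v\|^2dy=cD\|v\|^2$. Apply (\ref{gs}) with a suitable $y$.
\end{proof}

The next lemma says that closing gaps lowers the energy.

\begin{lemma}\label{close}
Let $J$ be an interval. Suppose $S:J\to\R$ satisfies $S(u')-S(u)\ge u'-u$ for $u'>u$, and carries Lebesgue measure on $J$ to Lebesgue measure on a Borel set. Let $w\ge0$ be square integrable and vanish off that set. Put $f=w\circ S$ on $J$ and $f=0$ elsewhere. Then $\|f\|=\|w\|$ and $\cE(f)+\cX(f)\le\cE(w)$, where
$$\cX(f)=\iint_{J\times J}f(u)f(u')\big[\nu(u-u')-\nu(S(u)-S(u'))\big]\,du\,du'\ge0 .$$
\end{lemma}

\begin{proof}
We have
$$\langle f,P_tf\rangle-\langle w,P_tw\rangle=\iint f(u)f(u')\big[p_t(u-u')-p_t(S(u)-S(u'))\big]\,du\,du' .$$
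The integrand is nonnegative. Divide by $t$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{stab}
Let $f\ge0$ vanish off $(0,n)$. Suppose $\|f\|^2=n^{1+\al}$ and $\cE(f)\le\Lambda n+p$, where $0<p\le A'n$. Then there is a function $z$ with $\cE(z)\le Cp$ and $f+z\ge c_0d^{\al/2}$ on $(0,n)$. Moreover the set $\Sigma=\{u\in(0,n):z(u)\ge c_0d(u)^{\al/2}/4\}$, which contains the zeros of $f$ in $(0,n)$, satisfies
$$|\Sigma\cap\{d\ge D\}|\le Cp\,(p/D)^\sigma,\qquad D>0 .$$
The constants depend only on $\al$ and $A'$.
\end{lemma}

\begin{proof}
Write $f=b\varphi_n-z$ with $z\perp\varphi_n$. After scaling to $n=1$, the possible $f$ lie in a compact subset of $L^2(0,1)$ consisting of nonnegative unit vectors. Hence $b\ge c$, which gives the bound on $f+z$. By the spectral gap,
$$c\,\cE(z)\le\cE(z)-\Lambda n^{-\al}\|z\|^2=\cE(f)-\Lambda n\le p .$$
Let $D\le n/2$, $Q=[D,2D]$ and $\Sigma'=\Sigma\cap Q\cap[0,n/2]$. By (\ref{hardy}), $z_Q^2\le CD^{\al-1}\cE(z)$. Together with (\ref{sob}) this gives
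$$D^\al(|\Sigma'|/D)^{1-\beta}\le CD^{\al-1}p,$$
that is, $|\Sigma'|\le Cp(p/D)^\sigma$. Sum over $D,2D,4D,\dots$, and treat the right half of $(0,n)$ in the same way.
\end{proof}

\subsection{Proof of the lower bound}

Let $\mathcal R$ be the closure of $Y[0,T]$ and let $R$ be its diameter. Put
$$\Delta=\int_{\min\mathcal R}^{\max\mathcal R}\min(1,\dist(y,\mathcal R))^{1/2}dy .$$
Lemma \ref{BM}(b) and (\ref{qbar}) give $\bar q(T)\ge Ee^{-\mu R+c\Delta}$.

Since $e^{-\mu R}=\int_0^\infty\mu^2e^{-\mu\ell}(\ell-R)_+\,d\ell$, we have
\begin{equation}\label{mix}
Ee^{-\mu R}=\int_0^\infty\mu^2e^{-\mu\ell}\int_0^\ell P_x[\tau_{(0,\ell)}>T]\,dx\,d\ell .
\end{equation}
For bounded $f\ge0$ vanishing off $V$, the spectral theorem and Jensen's inequality give
\begin{equation}\label{heat}
\frac{\|f\|^2}{\|f\|_\infty^2}\,e^{-T\cE(f)/\|f\|^2}\le\int_VP_x[\tau_V>T]\,dx\le|V|e^{-T\la(V)} .
\end{equation}
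Taking $f=\varphi_\ell$ shows that the inner integral in (\ref{mix}) is comparable to $\ell e^{-T\Lambda\ell^{-\al}}$. By Laplace's method,
\begin{equation}\label{hull}
Ee^{-\mu R}\asymp L^2\int_0^\infty xe^{-L(\mu x+\Lambda x^{-\al})}dx\asymp L^{3/2}e^{-C_\al L}.
\end{equation}
This argument is also valid for $\al=2$, and it proves the lower bound for $\al>2/3$.

Let $\al\le2/3$. Normalize the right side of (\ref{mix}) to a probability law $\tilde P$ for $\ell$ and a path in $(0,\ell)$. Under $\tilde P$, the variable $\ell-R$ has density $\mu^2ye^{-\mu y}$, and $\tilde P[cL\le\ell\le CL]\ge1/2$.

Fix such an $\ell$. Let $1\le y\le\ell/2$, $\ep=y^{-\al/(1-\al)}$ and $\zeta=\zeta_\ep(\cdot-y)$. For $v=\varphi_\ell$, (\ref{ker}) gives $I(\zeta)\le Cy^\al\ep^{1-\al}=C$. The function $f=(1-\zeta)\varphi_\ell$ has $\|f\|^2\ge cT$, so by (\ref{gs})
$$T\cE(f)/\|f\|^2\le T\Lambda\ell^{-\al}+C .$$
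Applying (\ref{heat}) to $(0,\ell)\setminus[y-\ep,y+\ep]$ and to $(0,\ell)$, we get $\tilde P[\dist(y,\mathcal R)\ge\ep\mid\ell]\ge c$. Therefore
$$\tilde E\Delta\ge c\int_1^{cL}y^{-\al/(2-2\al)}dy-\tilde E(\ell-R)\ge c\Psi(L)-C .$$
By Jensen's inequality, $\bar q(T)\ge e^{c\tilde E\Delta}\,Ee^{-\mu R}$. This completes the proof of the lower bound.

\subsection{Proof of the upper bound}

If $\al=2$, the spacings of $F_j$ tend to zero. Lemma \ref{BM} then gives $\bar q(T)\le2Ee^{-\mu R}$, and (\ref{hull}) finishes the proof. From now on $\al<2$.

We first replace $X$ by a cutout set. By Lemma \ref{BM}(c), $-\log k$ is concave, with slope $\mu$ at $0$ and slope $0$ at infinity. Hence
$$-\log k(s)=\int\min(s,r)\,\mathfrak m(dr)$$
for a measure $\mathfrak m$ on $(0,\infty)$ of mass $\mu$. Moreover
$$\mathfrak m(0,s]\le s^{-1}\big(2\mu s+\log k(2s)\big)\le C\sqrt s .$$
Remove from $(0,\infty)$ the intervals $[x,x+r]$, where $(x,r)$ runs through a Poisson process on $(0,\infty)^2$ of intensity $dx\,\mathfrak m(dr)$. Remove an independent mirror image from $(-\infty,0)$. Let $U$ be the remaining open set, taken independent of $Y$. The Poisson void probabilities give $P[F\subset U]=\prod_ik(s_i)$ for finite $F\ni0$.

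From any point of $U^c$, the process $Y$ enters the interior of $U^c$ immediately. So Lemma \ref{BM}(b) and (\ref{qbar}) yield
\begin{equation}\label{dom}
\bar q(t+1)\le2P[\tau_U>t],\qquad t>0 .
\end{equation}

Let $S:\R\to\R$ be the right-continuous inverse of $x\mapsto\int_0^x1_U$. On each half-line, exponential intervals of $U$ with parameter $\mu$ alternate with independent, identically distributed gaps. The gaps are finite because $E|U|=2\int_0^\infty k=\infty$. Thus $S$ is a two-sided subordinator with unit drift, whose L\'evy measure $\Pi$ has mass $\mu$. A gap is at least as long as the interval that starts it. Also
$$\int_0^\infty Ee^{-\theta S(u)}du=\int_0^\infty e^{-\theta s}k(s)\,ds\le C\theta^{-1/2},$$
so $Ee^{-\theta S(u)}\le e^{-cu\sqrt\theta}$ for all $\theta,u>0$. Consequently
\begin{equation}\label{Pi}
\Pi(0,s]\le C\sqrt s,\qquad\Pi[1,\infty)>0,\qquad P[S(u)\le D]\le e^{-cu^2/D}.
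\end{equation}

Write $\kappa=\kappa_U$. If $S$ has a jump of size at least $\delta$ within distance $r$ of $u$, then $U^c$ has measure at least $\delta$ within distance $r+\delta$ of $S(u)$. In that case
\begin{equation}\label{kill}
\kappa(S(u))\ge\delta\,\nu(r+\delta).
\end{equation}

Given $U$, let $\xi=S^{-1}(Y)$, killed at time $\tau_U$. Its semigroup $\cP_t$ is symmetric on $L^2(\R)$. Since $p_t(S(u)-S(u'))\le p_t(u-u')$, the law of $\xi$ on the event of survival is dominated by the law of $Y$ with the same starting point. We call this fact \emph{domination}.

For $J=[a,b]$ put $U_J=U\cap(S(a),S(b))$ and $\la[J]=\la(U_J)$. Define $\ell(J)$ by $\la[J]=\Lambda\ell(J)^{-\al}$. Lemma \ref{close} gives $\ell(J)\le|J|$.

Changing $T$ by $O(L^\al)$ changes $L$ by $O(1)$. By (\ref{dom}), it is therefore enough to bound $P[\tau_U>T+2L^\al]$ for integer $T$. Let
$$\rho=\lceil T^{1/\al}\rceil,\qquad N=T\rho,\qquad B=[-2N,2N].$$

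\begin{lemma}\label{box}
$P[\tau_U>T+2L^\al]\le C\dfrac LN\,Ee^{-T\la[B]}+Ce^{-2C_\al L}$.
\end{lemma}

\begin{proof}
Let $t_0=L^\al$ and $\psi=\cP_{t_0}1$. We first show that for some $C'$
\begin{equation}\label{psi}
E\big(\|\psi1_B\|^2-C'L\big)_+\le Ce^{-2C_\al L}.
\end{equation}
Divide $\R$ into cells of length $r=L^{\al/(2+2\al)}$. Let $\mathcal D$ be the union of the cells containing no jump of size at least $1$. By (\ref{kill}), $\kappa\circ S\ge cL^{-\al/2}$ off $\mathcal D$. Since $\kappa$ is the rate of jumping into $U^c$, the process $1_{\{t<\tau_U\}}\exp\int_0^t\kappa(Y_s)ds$ is a supermartingale. We distinguish whether or not $\xi$ spends half of $[0,t_0]$ in $\mathcal D$. By Markov's inequality and domination,
$$\psi(u)\le e^{-cL^{\al/2}}+\frac2{t_0}\int_0^{t_0}\!\!\int p_s(y)1_{\mathcal D}(u+y)\,dy\,ds .$$
As $\psi\le1$, it follows that $\|\psi1_B\|^2\le1+2\int|\mathcal D\cap(B+y)|\,\pi(dy)$ for a deterministic probability measure $\pi$. With $c_1=\Pi[1,\infty)$, independence of the cells gives
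$$E\exp\big(\tfrac12c_1|\mathcal D\cap(B+y)|\big)\le(1+e^{-c_1r/2})^{4N+2}\le2 .$$
By Jensen's inequality, $E\exp(c_1\|\psi1_B\|^2/4)\le C$. This implies (\ref{psi}).

By the symmetry of $\cP_t$ and the stationarity of the increments of $S$,
\begin{equation}\label{stat}
P[\tau_U>T+2t_0]=E[\psi(0)\,\cP_T\psi(0)]=\frac1{2N}E\langle\psi1_{[-N,N]},\cP_T\psi\rangle .
\end{equation}
Split $\cP_1=\cP'+\cP''$ according as $\sup_{t\le1}|\xi_t-\xi_0|<\rho$ or not. By domination, $\cP''f(u)\le\int f(u+y)\,j(dy)$ for $f\ge0$, where
$$j(dy)=P[Y_1\in dy,\ \sup_{t\le1}|Y_t|\ge\rho].$$
This measure has mass at most $C/T$ by (\ref{sup}).

Expand $(\cP'+\cP'')^T$. Fix the set $\mathcal I$ of steps using $\cP''$, and the corresponding translations $y_i$. Let $z_i$ be the sum of the translations up to step $i$. During a step $i\notin\mathcal I$, the path stays inside $B+z_i$. So this term of the inner product in (\ref{stat}) is at most
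$$\tfrac12\big(\|\psi1_B\|^2+\|\psi1_{B+z_T}\|^2\big)\prod_{i\notin\mathcal I}e^{-\la[B+z_i]} .$$
By (\ref{psi}), H\"older's inequality and stationarity, its mean is at most
$$C'L\big(Ee^{-T\la[B]}\big)^{1-\#\mathcal I/T}+Ce^{-2C_\al L}.$$
The event that $S$ has no jump in $[0,1]$ shows that $Ee^{-T\la[B]}\ge e^{-\mu-\Lambda T}$. So the first term is at most $C'L\,C^{\#\mathcal I}Ee^{-T\la[B]}$. Integrating over the $y_i$ and summing over $\mathcal I$ costs a factor $(1+C/T)^T\le e^C$.
\end{proof}

It remains to prove that
\begin{equation}\label{goal}
Ee^{-T\la[B]}\le CNL^{1/2}e^{-C_\al L+C\Psi(L)} .
\end{equation}
From now on, subintervals $J,J'$ of $B$ have integer endpoints. Let $\eta>0$ be small. Call $J$ \emph{optimal} if $T\la[B]\le2C_\al L$ and $J$ minimizes $T\la[J]+\eta|J|$. For optimal $J$, Lemma \ref{basic}(b) with $D=\eta^{-1/2}L$ gives
\begin{equation}\label{apriori}
T(\la[J]-\la[B])+\eta|J|\le\eta'L,\qquad\text{where }\eta'=C\eta^{\al/2}+3\eta^{1/2}.
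\end{equation}
We require $\eta'\le1$. An optimal $J$ is then \emph{admissible}, by which we mean that $|J|\le L/\eta$, that $\la[J]\le AL^{-\al}$, and that
\begin{equation}\label{min}
T(\la[J']-\la[J])\ge\eta|J\setminus J'|\qquad\text{for all }J'\subset J .
\end{equation}
Admissibility depends only on the jumps of $S$ in $J$. The next two lemmas treat the outside and the inside of $J$.

\begin{lemma}\label{outside}
If $\eta$ is small enough, then for each $J$ there is a random variable $\Gamma_J$, depending only on the jumps of $S$ outside $J$, with the following properties: $Ee^{\Gamma_J}\le Ce^{C\Psi(L)}$, and $T(\la[J]-\la[B])\le\Gamma_J$ whenever $J$ is optimal.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eta$. Let $J=[a,b]$ and $u_0=b$. Let $u_i$ be the first integer after $u_{i-1}$ such that
$$S(u_i)-S(u_{i-1})\ge2(u_i-u_{i-1}).$$
Call the intervals $[u_{i-1},u_i]$ \emph{pieces}, and define pieces to the left of $a$ symmetrically. Their lengths $r_i\ge1$ are independent and identically distributed. They have exponential tails by (\ref{Pi}). Each point in the image of a piece of length $r$ lies in an interval of length $2r$, at least half of which is outside $U$. So $\kappa\ge cr^{-\al}$ on that image.

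Let $Q=[S(a),S(b)]$. Let $W(D)$ be the sum of $r^{1+\al}$ over the pieces whose image comes within distance $2D$ of $Q$. We claim that, for $D\ge1$ and $y>0$,
\begin{equation}\label{W}
P[W(D)>y]\le Ce^{-cy^{1/(1+\al)}}+Ce^{-cy^2/D}1_{\{y<C'D\}}.
\end{equation}
With $\theta=cy^{-\al/(1+\al)}$ we have
$$E\big[e^{\theta r_1^{1+\al}};\,r_1^{1+\al}\le y\big]\le1+\theta E[r_1^{1+\al}e^{cr_1}]\le e^{C\theta}.$$
Hence
$$P\Big[\sum_{i\le m}r_i^{1+\al}>y/2\Big]\le Cme^{-cy^{1/(1+\al)}}+e^{-\theta(y/2-Cm)} .$$
If more than $m$ pieces on the right contribute to $W(D)$, then $S(b+m)-S(b)\le2D$. This has probability at most $e^{-cm^2/D}$, and it is impossible for $m>2D$. The left side is the same. Taking $m=\lfloor cy\rfloor$ with $c$ small proves (\ref{W}).

Next suppose that $J$ is optimal and that all pieces meeting $B$ have length at most $c_2L$. Here $c_2$ is chosen so that $\kappa\ge2AL^{-\al}$ on $U_B\setminus Q$. Let
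$$V_D=\{x\in U_B:\dist(x,Q)<D\}.$$
Let $v$ be the ground state of $V_{2D}$ with $\|v\|^2=T$, and let $\zeta=\min(1,\dist(\cdot,Q)/D)^2$. Since $\la(V_{2D})\le AL^{-\al}$, (\ref{hardy}) and (\ref{gs}) give
\begin{equation}\label{Ilow}
I(\zeta)\ge\tfrac12\int\kappa\zeta^2v^2\ge AL^{-\al}\|\zeta v\|^2 .
\end{equation}
On the other hand, the inequality $(s^2-t^2)^2\le2(s^2+t^2)(s-t)^2$ gives $I(\zeta)\le2\int\zeta v\Phi$, where
$$\Phi(x)=\int\min(1,|x-y|^2/D^2)\,v(y)\,\nu(x-y)\,dy .$$
Lemma \ref{basic}(a) and (\ref{ker}) show that $\Phi\le CD^{-\al/2}$ on $V_{2D}\setminus Q$. If $\al\le1/2$, the Cauchy--Schwarz inequality also gives $\Phi\le CT^{1/2}D^{-\al-1/2}$. Thus $\Phi^2\le C\theta_D$ on $V_{2D}\setminus Q$, where
$$\theta_D=\begin{cases}D^{-\al},&\al>1/2,\\ D^{-\al}\min(1,L/D)^{1+\al},&\al\le1/2.\end{cases}$$
Since $\int_{V_{2D}\setminus Q}\kappa^{-1}\le CW(D)$, the Cauchy--Schwarz inequality and (\ref{Ilow}) yield $I(\zeta)\le C(\theta_DW(D)I(\zeta))^{1/2}$. So $I(\zeta)\le C\theta_DW(D)$. If $\theta_DW(D)\le c_3L$ with $c_3$ small, then $\|\zeta v\|^2\le T/4$ by (\ref{Ilow}). In that case the test function $(1-\zeta)v$ gives
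\begin{equation}\label{step}
T\big(\la(V_D)-\la(V_{2D})\big)\le4I(\zeta)\le C\theta_DW(D).
\end{equation}

For an integer $1\le x\le\eta'L$ let $D_i=2^ix/\eta$. Let $\mathcal G_x$ be the event that all pieces meeting $B$ have length at most $c_2L$, and that
$$W(D_i)\le xD_i^\al(i+1)^{-2}+C'D_i1_{\{\al\le1/2\}}\qquad\text{for all }i\ge0 .$$
Put $\Psi_0=L^{1-\al}1_{\{\al\le1/2\}}$, and note that $\Psi_0\le\Psi(L)$. On $\mathcal G_x$,
$$\sum_i\theta_{D_i}W(D_i)\le2x+C\Psi_0\le c_3L,$$
provided $\eta$ is small and $L$ is large. Comparing an optimal $J$ with its $\lceil D_0\rceil$-neighborhood in $B$ gives $T(\la[J]-\la(V_{D_0}))\le4x$. Also $V_D=U_B$ for large $D$. Summing (\ref{step}), we find $C''\ge1$ such that on $\mathcal G_x$, for optimal $J$,
$$T(\la[J]-\la[B])\le C''(x+\Psi_0).$$
By (\ref{W}),
\begin{align*}
P[\mathcal G_x^c]\le CNe^{-cL}&+C\sum_{i\ge0}\exp\Big(-cx\big[(2^i/\eta)^\al(i+1)^{-2}\big]^{1/(1+\al)}\Big)\\
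&+C1_{\{\al>1/2\}}\sum_{i\ge0}\exp\big(-cx(2^i/\eta)^{2\al-1}(i+1)^{-4}\big).
\end{align*}
Since $L\ge x/\eta'$, this is at most $Ce^{-2C''x}$ once $\eta$ is small.

Let $x_*$ be the least $x$ for which $\mathcal G_x$ occurs, and let $x_*=\lfloor\eta'L\rfloor+1$ if there is none. Then $\Gamma_J=C''(x_*+\Psi_0)$ has both properties. In the case where no $\mathcal G_x$ occurs we use (\ref{apriori}).
\end{proof}

We now fix $\eta$, which depends only on $\al$.

\begin{lemma}\label{inside}
There is $c>0$ such that, for $|J|=n$ and integers $1\le p\le n$,
$$P[J\text{ is admissible and }\ell(J)\ge n-p]\le Ce^{-\mu(n-p)-cp+C\Psi(L)} .$$
\end{lemma}

\begin{proof}
Take $J=[0,n]$ and suppose that the event occurs. Then $\ell=\ell(J)$, $n$ and $L$ are comparable. Let $v$ be the ground state of $U_J$ with $\|v\|^2=n^{1+\al}$, and let $f=v\circ S$. By Lemma \ref{close},
$$\Lambda n\le\cE(f)\le\cE(f)+\cX(f)\le\Lambda\ell^{-\al}n^{1+\al}\le\Lambda n+Cp .$$
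Lemma \ref{stab} provides $z$ and $\Sigma$, and we have $\cE(z)+\cX(f)\le Cp$. By domination, the proof of Lemma \ref{basic}(a) applies to $f$ and gives $f\le Cd^{\al/2}$.

Let $K\ge20$ be a large integer. We divide $J$ into the \emph{middle} $\{d\ge Kp\}$, of length $n_1\ge0$, and the \emph{ends} $\{d<Kp\}$, of total length $n_2\le2Kp$. We show that the jumps in each part must satisfy an unlikely condition.

\medskip\noindent\emph{Step 1: the middle.}
For a unit cell $Q_i=[i,i+1]$ in the middle, let $d_i=\min_{Q_i}d$ and $Q_i^*=[i-1,i+2]$. Let $s_i$ be the minimum of $1$ and the largest jump in $Q_i$, with $s_i=0$ if there is none. Let $\mathcal K$ be the set of $i$ with $|\Sigma\cap Q_i|>1/2$. By Lemma \ref{stab},
\begin{equation}\label{count}
\#\{i\in\mathcal K:2^jKp\le d_i<2^{j+1}Kp\}\le m_j:=Cp(2^jK)^{-\sigma},\qquad j\ge0 .
\end{equation}
We claim that
\begin{equation}\label{cap}
\sum_{i\notin\mathcal K}d_i^\al s_i^{1-\beta}\le Cp .
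\end{equation}
Let $i\notin\mathcal K$ with $s_i>0$. Consider the two intervals of length $s_i$ on either side of the largest jump in $Q_i$.

Suppose the mean of $f$ on both is at least $c_0d_i^{\al/2}/4$. Since $\nu(t)-\nu(t+s_i)\ge cs_i^{-1-\al}$ for $0<t\le2s_i$, their product contributes at least $cd_i^\al s_i^{1-\al}\ge cd_i^\al s_i^{1-\beta}$ to $\cX(f)$.

Otherwise, the bound $f+z\ge c_0d^{\al/2}$ shows that the mean of $z$ on one of them exceeds its mean on $Q_i\setminus\Sigma$ by at least $c_0d_i^{\al/2}/4$. Both sets have measure at least $s_i/2$, so (\ref{sob}) gives $\cE_{Q_i^*}(z)\ge cd_i^\al s_i^{1-\beta}$. The $Q_i^*$ have bounded overlap, and (\ref{cap}) follows.

Let $\mathcal M$ be the event that some set $\mathcal K$ satisfies (\ref{count}) and (\ref{cap}). It depends only on the jumps in the middle. Put $\gamma=1/(2-2\beta)$. We have $P[s_i=0]=e^{-\mu}$, and $P[0<s_i\le s]\le C\sqrt s$ by (\ref{Pi}). Therefore
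$$E\exp(-ts_i^{1-\beta})\le e^{-\mu}(1+Ct^{-\gamma}),\qquad t>0 .$$
Moreover $\sum_id_i^{-\al\gamma}\le C\Psi(L)$; this is where the threshold $2/3$ enters. For fixed $\mathcal K$ and any $\theta>0$, the exponential Chebyshev inequality bounds the probability of (\ref{cap}) by
$$\exp\big(-\mu n_1+\mu\#\mathcal K+C\theta p+C\theta^{-\gamma}\Psi(L)\big).$$
The $j$th range in (\ref{count}) contains at most $2^{j+1}Kp$ cells. So the sum of $e^{\mu\#\mathcal K}$ over the sets satisfying (\ref{count}) is at most
$$\prod_{j\ge0}\big(e^{1+\mu}2^{j+1}Kp/m_j\big)^{m_j}\le\exp(CK^{-\sigma/2}p).$$
We conclude that
\begin{equation}\label{middle}
P[\mathcal M]\le\exp\big(-\mu n_1+C(K^{-\sigma/2}+\theta)p+C\theta^{-\gamma}\Psi(L)\big).
\end{equation}

\medskip\noindent\emph{Step 2: the ends.}
Fix $r,\delta>0$. Cover the ends, apart from length at most $2r$, by disjoint cells of length $r$ contained in them. Let $O$ be the union of the cells containing a jump of size at least $\delta$. We claim that there is $\ep\in(0,1/4)$, \emph{independent of $K,r,\delta$}, such that
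\begin{equation}\label{O}
|O|\le(1-\ep)p\qquad\text{whenever }p\ge p_0(K,r,\delta).
\end{equation}
In this step $c,C$ do not depend on $K,r,\delta$. The constant $C_*$ and the terms $o(p)$, as $p\to\infty$, may depend on them, but are uniform in everything else.

A Lipschitz function of $u$ is also a Lipschitz function of $x=S(u)$, and $S$ increases distances. So we may apply (\ref{gs}) to the cutoff $\zeta_D(u)$. For $D\le n$, (\ref{ker}) and $f\le Cd^{\al/2}$ give
\begin{equation}\label{cacc}
I(\zeta_D)\le CD^{-\al/2}\int_0^{2D}f\le CD,\qquad\|\zeta_Df\|^2\le CD^{1+\al}.
\end{equation}
By (\ref{hardy}) and (\ref{gs}) it follows that $\int(\kappa\circ S)\zeta_D^2f^2\le CD$. The same estimates hold at the right end. Taking $D=\min(Kp,n)$ and using (\ref{kill}), we obtain
\begin{equation}\label{small}
\int_Of^2\le C_*p .
\end{equation}

Next take $D=\lfloor c_4p\rfloor$, with $c_4\le1/16$ so small that $\|\zeta_Df\|\le\|f\|/2$. Use (\ref{min}) with $J'=[D,n]$, and the test function corresponding to $(1-\zeta_D)f$. By (\ref{cacc}) and (\ref{small}),
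$$\eta D\le CI(\zeta_D)\le C|[0,2D]\setminus O|+CD^{-\al/2}(2DC_*p)^{1/2}.$$
The last term is $o(p)$. Arguing in the same way on the right, we find for large $p$ that
\begin{equation}\label{room}
|[0,p/8]\setminus O|\ge c_5p,\qquad|[n-p/8,n]\setminus O|\ge c_5p .
\end{equation}

Now let $D=\min(Kp,n)$ again, and put
$$\chi=p^{\al/4}\big(\zeta_D+\zeta_D(n-\cdot)\big),\qquad w=(f-\chi)_+ .$$
Since $|(-\Delta)^{\al/2}\zeta_D(u)|\le CD(D+|u|)^{-1-\al}$, we have $|\cE(f,\chi)|\le Cp^{\al/4}D^{1-\al/2}=o(p)$. Also $\cE(\chi)\le Cp^{\al/2}D^{1-\al}=o(p)$. Hence
$$\cE(w)\le\cE(f-\chi)\le\Lambda\ell^{-\al}n^{1+\al}+o(p),$$
while
$$\|w\|^2\ge\|f\|^2-2\int f\chi\ge n^\al(n-o(p)).$$
So $\cE(w)/\|w\|^2\le\Lambda\tilde\ell^{-\al}$, with $\tilde\ell=\ell-o(p)$. The function $w$ vanishes on $O'=O\cap\{f\le p^{\al/4}\}$. By (\ref{small}), $|O\setminus O'|=o(p)$.

Suppose that (\ref{O}) fails. Then $|O'|\ge p/2$, so we can choose $O''\subset O'\cap\{d\ge p/8\}$ with $|O''|=\ep p$. We close up $O'\setminus O''$ and keep $O''$. That is, we apply Lemma \ref{close} to $w$ and the right-continuous inverse of $x\mapsto|[0,x]\setminus(O'\setminus O'')|$. This gives a function $\tilde w\ge0$ on an interval of length $\tilde n=n-|O'|+\ep p$, with Rayleigh quotient at most $\Lambda\tilde\ell^{-\al}$. In particular $\tilde n\ge\tilde\ell\ge cn$. Since $\ell\ge n-p$, we also have $\tilde n\le\tilde\ell+3\ep p$ for large $p$.

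After normalizing to $\|\tilde w\|^2=\tilde n^{1+\al}$, we therefore have $\cE(\tilde w)\le\Lambda\tilde n+C\ep p$. By (\ref{room}), $\tilde w$ vanishes on a set of measure $\ep p$ at distance at least $c_5p$ from both endpoints. Lemma \ref{stab} now gives
$$\ep p\le C\ep p\,(\ep/c_5)^\sigma .$$
This is false for small $\ep$, and the choice of $\ep$ does not involve $K,r,\delta$. So (\ref{O}) holds.

\medskip\noindent\emph{Step 3: choice of the parameters.}
A given cell lies outside $O$ with probability $e^{-r\Pi[\delta,\infty)}$. There are at most $2^{2Kp/r}$ possible sets $O$. By (\ref{Pi}),
\begin{equation}\label{ends}
P[\,|O|\le(1-\ep)p\,]\le\exp\big(-\mu n_2+\mu(1-\ep)p+2\mu r+CK(r^{-1}+\sqrt\delta)p\big).
\end{equation}
This event is independent of $\mathcal M$. First choose $K$ and $\theta$ so that $C(K^{-\sigma/2}+\theta)\le\mu\ep/4$ in (\ref{middle}). Then choose $r$ and $\delta$ so that $CK(r^{-1}+\sqrt\delta)\le\mu\ep/4$ in (\ref{ends}). For $p\ge p_0$, the product of the two bounds proves the lemma with $c=\mu\ep/2$. For $p<p_0$, (\ref{middle}) alone suffices, because $n_1\ge n-2Kp_0$.
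\end{proof}

We can now prove (\ref{goal}). If $T\la[B]\le2C_\al L$, then some $J$ is optimal. With $n=|J|$, there is $p\in\{1,\dots,n\}$ such that $n-p\le\ell(J)\le n-p+1$. Writing $m=n-p+1$, we have
$$e^{-T\la[B]}\le e^{\Gamma_J}e^{-T\Lambda m^{-\al}} .$$
The variable $\Gamma_J$ is independent of the event in Lemma \ref{inside}. Sum over the left endpoint of $J$, over $p$ and over $m$:
$$Ee^{-T\la[B]}\le e^{-2C_\al L}+CNe^{C\Psi(L)}\sum_{p\ge1}e^{-cp}\sum_{m\ge1}e^{-\mu m-T\Lambda m^{-\al}} .$$
By Laplace's method the last sum is at most $CL^{1/2}e^{-C_\al L}$. This proves (\ref{goal}). Together with Lemma \ref{box}, (\ref{dom}) and (\ref{qbar}), it completes the proof of Theorem \ref{ball}.

\section{L\'evy classes of the supremum}

Section 3.1 establishes a regularity property of $q$ and two correlation bounds. Sections 3.2 and 3.3 treat the convergent and divergent cases of Theorem \ref{test}. Here $0<\al\le2$. We use freely that $-\log q(L)\sim C_\al L$, which follows from Theorem \ref{ball}.

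\subsection{Preliminaries}

\begin{lemma}\label{reg}
$q(L+1)\ge c\,q(L)$ for all $L\ge1$.
\end{lemma}

\begin{proof}
The image of $dz\otimes P$ under $(z,X)\mapsto\omega=z+X$ is a $\sigma$-finite measure on paths, invariant under the shifts $\omega\mapsto\omega(y+\cdot)$. On its $L^2$ space define
$$\mathcal T_\delta F(\omega)=\int p_\delta(y)F(\omega(y+\cdot))\,dy .$$
This operator is self-adjoint, and it is nonnegative because it equals $\mathcal T_{\delta/2}^2$. Let $e=1_{\{|\omega(0)|\le1\}}$, so that $\|e\|^2=2$. For integer $t$ and $\delta=2^{-j}\to0$, we have $\langle e,(e\mathcal T_\delta e)^{t/\delta}e\rangle\to\bar q(t)$. Jensen's inequality for the spectral measure therefore gives
$$\bar q(t')/2\ge(\bar q(t)/2)^{t'/t}\qquad\text{for integers }t'\ge t\ge1 .$$
Take $t=\lfloor L^{1+\al}\rfloor$ and $t'=\lceil(L+1)^{1+\al}\rceil$. Then $t'/t=1+O(1/L)$ and $\bar q(t)\ge e^{-CL}$. So $\bar q(t')\ge c\,\bar q(t)$, and the lemma follows from (\ref{qbar}).
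\end{proof}

\begin{lemma}\label{corr}
Let $0<s<t$ and $1\le L\le L'$.

{\rm(a)} $P[H(s)\ge L,\ H(t)\ge L]\le Cq(L)e^{-cL(1-s/t)}$.

{\rm(b)} If $\log(t/s)\ge L'^2$, then $P[H(s)\ge L,\ H(t)\ge L']\le Cq(L)q(L')$.
\end{lemma}

\begin{proof}
(a) Scale so that $t=L^{1+\al}$. Then $H(t)\ge L$ means $M(t)\le1$. Let $R=e^{bL}$, with $b$ so large that $P[\sup_{u\le t}|Y_u|>R]\le Ce^{-3C_\al L}$.

Let $r=b'L$ with $b'\ge1$. Let $\mathcal G$ be the event that, for every integer $|i|\le R+1$, we have $|X|>1$ on at least half of $[i,i+r]$. By Kac's moment formula, from any starting point,
$$E\exp\Big(\theta\int_0^r1_{\{|X(x)|\le1\}}dx\Big)\le Ce^{C\theta^2r},\qquad\theta>0 .$$
Splitting an interval at $0$ if necessary, we get $P[\mathcal G^c]\le CRe^{-cr}$. This is at most $Ce^{-3C_\al L}$ if $b'$ is large.

Given $X$ in $\mathcal G$, and from any point of $[-R,R]$, the process $Y$ lies in $\{|X|>1\}$ after time $r^\al$ with probability at least $c$. Apply the Markov property of $Y$ at the times $s+mr^\al$. The probability in (a) is then at most
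$$q(L)(1-c)^{\lfloor(t-s)/r^\al\rfloor}+Ce^{-3C_\al L}.$$
Since $(t-s)/r^\al=b'^{-\al}L(1-s/t)$, this proves (a).

(b) We may assume that $s=1$ and that $L'$ is large. Let $\rho=t^{1/2\al}$. Form $\tilde X$ from $X$ by replacing the increments on $[-\rho,\rho]$ with independent ones. Then
$$\tilde Z_u=\tilde X(Y_{1+u})-\tilde X(Y_1)$$
is a copy of $Z$, independent of the pair $(X|_{[-\rho,\rho]},Y|_{[0,1]})$. The event $\{H(1)\ge L,\ \sup_{u\le1}|Y_u|\le\rho\}$ is determined by that pair.

Outside an event of probability $Ct^{-1/2}$ we have
$$\sup_{u\le1}|Y_u|\le\rho,\qquad\sup_{[-\rho,\rho]}(|X|+|\tilde X|)\le t^{1/3\al}.$$
In that case $\sup_{u\le t-1}|\tilde Z_u|\le M(t)+2t^{1/3\al}$. As $L'\le\sqrt{\log t}$, the inequality $H(t)\ge L'$ then implies $\tilde H(t-1)\ge L'-1$, where $\tilde H$ is defined from $\tilde Z$. So the probability in (b) is at most
$$q(L)q(L'-1)+Ce^{-L'^2/2}\le Cq(L)q(L'),$$
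by Lemma \ref{reg}.
\end{proof}

Given $h$, define $t_i\uparrow\infty$ by $\int_1^{t_i}h(t)\,dt/t=i$, and put $h_i=h(t_i)$. Then
\begin{equation}\label{grid}
(j-i)/h_j\le\log(t_j/t_i)\le(j-i)/h_i,\qquad i<j .
\end{equation}
The integral of $h(t)q(h(t))/t$ over $[t_i,t_{i+1}]$ lies between $q(h_{i+1})$ and $q(h_i)$. So the integral in Theorem \ref{test} converges if and only if $\sum_iq(h_i)<\infty$.

\subsection{On lower-lower classes}

Suppose that $\sum_iq(h_i)<\infty$, so that $h_i\to\infty$. If $H(t)\ge h(t)$ for some $t\in[t_i,t_{i+1}]$, then the monotonicity of $M$ and (\ref{grid}) give
$$H(t_i)\ge h_ie^{-1/h_i}\ge h_i-1 .$$
For large $i$ this event has probability $q(h_i-1)\le Cq(h_i)$, by Lemma \ref{reg}. The Borel--Cantelli lemma shows that almost surely $H(t)<h(t)$ for all large $t$.

\subsection{On lower-upper classes}

Suppose that $\sum_iq(h_i)=\infty$. Let $L_i=h_i+1$ and $A_i=\{H(t_i)\ge L_i\}$. By Lemma \ref{reg}, $\sum_iP[A_i]=\infty$.

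Fix $i$ and consider $j>i$. If $\log(t_j/t_i)\ge L_j^2$, then $P[A_i\cap A_j]\le CP[A_i]P[A_j]$ by Lemma \ref{corr}(b). All the remaining $j$ satisfy $j-i\le L_j^3$, by (\ref{grid}). Those with $L_j>2L_i$ contribute to $\sum_jP[A_i\cap A_j]$ at most
$$\sum_{m\ge\lfloor2L_i\rfloor}(m+1)^3q(m)\le Cq(L_i).$$
For those with $L_j\le2L_i$, (\ref{grid}) gives $L_i(1-t_i/t_j)\ge c\min(j-i,L_i)$. By Lemma \ref{corr}(a) they contribute at most
$$Cq(L_i)\sum_{1\le m\le8L_i^3}e^{-c\min(m,L_i)}\le Cq(L_i).$$
Altogether,
$$\sum_{i,j\le n}P[A_i\cap A_j]\le C\sum_{i\le n}P[A_i]+C\Big(\sum_{i\le n}P[A_i]\Big)^2 .$$
By the second moment form of the Borel--Cantelli lemma \cite{KS}, $P[A_i\text{ i.o.}]>0$.

It remains to raise this probability to one. Let $a_i=t_i^{1/2\al}L_i^{-(1+\al)/2\al}$, so that $A_i=\{M(t_i)\le a_i\}$. The event
$$\Omega_0=\Big\{\liminf_{i\to\infty}t_i^{-1/3\al}\big(M(t_i)-a_i\big)\le0\Big\}$$
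has positive probability. Fix $m$, and set to zero the increments of $X$ on $[-m,m]$ and those of $Y$ on $[0,m]$. This changes each of $X$ and $Y$ by a bounded function. Almost surely $\sup_{s\le t}|Y_s|=O(t^{2/\al})$, and the increments of $X$ over bounded distances in $[-x,x]$ are $O(\sqrt{\log x})$. So $M(t)$ changes by $O(\sqrt{\log t})$, which does not affect $\Omega_0$. Kolmogorov's zero-one law gives $P[\Omega_0]=1$.

By Section 3.2, almost surely $H(t)\le\log t$ for all large $t$. On $\Omega_0$ we therefore have, for infinitely many $i$,
$$a_i\ge M(t_i)-t_i^{1/3\al}\ge M(t_i)\big(1-t_i^{-1/7\al}\big).$$
For large such $i$,
$$L_i\le H(t_i)\big(1+Ct_i^{-1/7\al}\big)\le H(t_i)+1 .$$
Thus $H(t_i)\ge h(t_i)$ infinitely often, almost surely. This completes the proof of Theorem \ref{test}.

\begin{proof}[Proof of Corollary \ref{cor}]
For $\al>2/3$, Theorem \ref{ball} gives $hq(h)\asymp h^{5/2}e^{-C_\al h}$. This is the explicit test.

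Define $h$ for large $t$ by $C_\al h(t)=\log_2t+b\log_3t$. The explicit integral converges exactly when $b>7/2$, which gives the constant $7/2$ for $\al>2/3$. For $\al\le2/3$, Theorem \ref{ball} shows that the integral of Theorem \ref{test} diverges for some $b>7/2$. So the explicit test fails. For $\al=2/3$ that integral converges when $b$ is large.

For $\al<2/3$ take $C_\al h(t)=\log_2t+b\Psi(\log_2t)$. By Theorem \ref{ball}, the integral of Theorem \ref{test} diverges for small $b>0$ and converges for large $b$.

In every case, Theorem \ref{test} shows that the upper limit equals almost surely the infimum of the $b$ for which the integral converges. Finally, all the corrections are $o(\log_2t)$, so (\ref{LIL}) follows.
\end{proof}

\end{document}
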